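\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}

\title[The double phase problem with local data]{Reconstruction of integrable coefficients in the double phase problem from local data}
\author{Claude}
\date{Autonomous unpublished manuscript}

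\begin{document}

\begin{abstract}
We reconstruct the coefficient $a$ in the double phase equation
\[
\Div(|\nabla u|^{p-2}\nabla u+a|\nabla u|^{q-2}\nabla u)=0
\]
from the Dirichlet to Neumann (DN) map on an arbitrarily small open part of the boundary of a smooth bounded domain. The coefficient is only assumed to be nonnegative and integrable. The result holds in every dimension $n\geq2$ and for all $1<p\neq q<\infty$, and $q$ is recovered as well unless $a=0$. This improves a theorem of C\^arstea and Zimmermann, which requires $a\in C^{1,\alpha}$ and data on the whole boundary. The main step is a density theorem for the functions $|\nabla v|^q$, where $v$ is $p$-harmonic and vanishes on the inaccessible part of the boundary. Its proof combines nonlinear Runge approximation with rotational averages of singular solutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

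This article is concerned with the recovery of the coefficient $a$ in the \emph{double phase problem}
\begin{equation}\label{eq:PDE}
\begin{cases}
\Div(|\nabla u|^{p-2}\nabla u+a|\nabla u|^{q-2}\nabla u)=0&\text{in }\Omega,\\
u=f&\text{on }\partial\Omega,
\end{cases}
\end{equation}
when only a nonempty open part $\Gamma$ of $\partial\Omega$ is accessible. The measurements are encoded in the \emph{local Dirichlet to Neumann (DN) map}
\[
\Lambda_a^\Gamma f=(|\nabla u|^{p-2}+a|\nabla u|^{q-2})\partial_\nu u\big|_\Gamma,\qquad f\in C_c^\infty(\Gamma),
\]
whose weak definition is given in Section \ref{sec:forward}. Our standing assumptions are that $\Omega\subset\R^n$, $n\ge 2$, is bounded and open, and that
\begin{equation}\label{eq:assumptions}
1<p\neq q<\infty,\qquad 0\leq a\in L^1(\Omega).
\end{equation}
By the solution of \eqref{eq:PDE} we mean the minimizer in $f+W^{1,p}_0(\Omega)$ of the \emph{double phase functional}
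\begin{equation}\label{eq:functional}
\mathcal F_a(u)=\int_\Omega\Big(\frac1p|\nabla u|^p+\frac aq|\nabla u|^q\Big)\,dx.
\end{equation}
The coefficient may vanish on an arbitrary measurable set, and the gap between $p$ and $q$ is not restricted. The regularity theory for double phase problems is therefore not available, and we do not use it.

\subsection{Main results and comparison to the literature}

Let $v_f$ be the $p$-harmonic function in $\Omega$ with boundary value $f$. We write $\Lambda_a$ for the full DN map, so that $\Lambda_0$ is the known DN map of the $p$-Laplacian, and set
\begin{equation}\label{eq:I}
I(f)=\lim t^{1-q}\langle(\Lambda_a-\Lambda_0)(tf),f\rangle .
\end{equation}
The limit is taken as $t\to0^+$ if $p<q$, and as $t\to\infty$ if $p>q$. For $f\in C_c^\infty(\Gamma)$ it exists and involves only $\Lambda_a^\Gamma$. Our main result is the following.

\begin{theorem}\label{thm:main}
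Let $\Omega\subset\R^n$, $n\geq2$, be a smooth bounded domain, let $\Gamma\subset\partial\Omega$ be nonempty and open, and let $1<p<\infty$ be given. Under the assumptions \eqref{eq:assumptions}, the coefficient $a$ can be reconstructed from $\Lambda_a^\Gamma$, and so can the exponent $q$ unless $a=0$ a.e.

More precisely, $q$ is given by \eqref{eq:q} below. For each $\phi\in C_c(\Omega)$ there are $f_j\in C_c^\infty(\Gamma)$ and $c_{kj}\in\R$, depending only on $\Omega,\Gamma,p,q$ and $\phi$, such that
\begin{equation}\label{eq:reconstruction}
\int_\Omega a\phi\,dx=\lim_{k\to\infty}\sum_{j=1}^kc_{kj}I(f_j).
\end{equation}
\end{theorem}

We will see that $I(f)=\int_\Omega a|\nabla v_f|^q\,dx$. Theorem \ref{thm:main} thus rests on the next result, in which $q=p$ is allowed.

\begin{theorem}\label{thm:density}
Let $\Omega,\Gamma,p$ be as in Theorem \ref{thm:main} and let $1\leq q<\infty$. The closed linear span of
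\[
\{|\nabla v_f|^q\,;\,f\in C_c^\infty(\Gamma)\}
\]
in $C(\overline\Omega)$ contains every continuous function that vanishes on $\partial\Omega$.
\end{theorem}

The numbers $c_{kj}$ in \eqref{eq:reconstruction} solve finite dimensional approximation problems. We obtain no rate of convergence and no stability estimate. For full data there is a closed formula, which needs no regularity of $\Omega$. Recall from \cite{Wo} and \cite[Lemma 3.1]{SZ} that there is a smooth periodic function $\mathsf w$, of period $\mathsf T$ say, such that $\mathsf w^2+(\mathsf w')^2>0$ and $e^{x_1}\mathsf w(x_2)$ is $p$-harmonic.

\begin{theorem}\label{thm:full}
Let $\Omega\subset\R^n$, $n\geq 2$, be any bounded open set and assume \eqref{eq:assumptions}. Let $\xi,\xi^\perp\in\R^n\setminus\{0\}$ be orthogonal and of equal length, and put $v_{\xi,s}(x)=|\xi|^{-1}e^{\xi\cdot x}\mathsf w(\xi^\perp\cdot x+s)$. Then
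\begin{equation}\label{eq:Laplace}
\int_\Omega a(x)e^{q\xi\cdot x}\,dx=\frac{\int_0^{\mathsf T}I(v_{\xi,s})\,ds}{\int_0^{\mathsf T}(\mathsf w^2+(\mathsf w')^2)^{q/2}\,ds},
\end{equation}
and these integrals determine $a$ explicitly.
\end{theorem}

The closest earlier result is due to C\^arstea and Zimmermann \cite[Theorem 1.1]{CZ}. They reconstruct a nonnegative $a\in C^{1,\alpha}(\overline\Omega)$ from the DN map on the whole boundary, for known $p\neq q$. Theorem \ref{thm:main} removes both the regularity of $a$ and the need for full data. For $p=2$, C\^arstea and Kar \cite{CK} had recovered the coefficient, the exponent and an unknown conductivity in the linear term from full data. See \cite[Section 11.5]{Surf} for that model with smooth coefficients on surfaces. When $p=q$, problem \eqref{eq:PDE} is the weighted $p$-Laplace equation. There, full data determine smooth positive weights, by \cite{CF} for $n=2$ and by \cite{QXZZ} for $n\geq3$. The latter article also reports an independent preprint of Colbrook.

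For local data, Dos Santos Ferreira, Kenig, Sj\"ostrand and Uhlmann \cite{DKSU} proved that products of harmonic functions with boundary values supported in $\Gamma$ span a dense subspace of $L^1(\Omega)$. Krupchyk and Uhlmann \cite{KU} treated products of gradients, which corresponds to $p=q=2$ in Theorem \ref{thm:density}. We refer to \cite{KKU} for applications to quasilinear conductivities and to \cite{BLU} for analytic backgrounds. Following the announced solution of the smooth anisotropic Calder\'on problem with local data \cite{OAI}, Lin \cite{Lin} has studied general quasilinear equations with local data in dimensions $n\geq3$. The flux there is smooth near zero gradient and has a nondegenerate linearization. For \eqref{eq:PDE} with $a\neq0$, this requires a smooth coefficient, one exponent equal to $2$, and the other an even integer. We know of no earlier local data result for general $p$ and $q$, even for smooth $a$.

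As in \cite{CK,CZ}, we use small or large Dirichlet data to make the $p$-Laplacian the leading term. From there on the methods differ. The proof in \cite{CZ} linearizes at an affine function. Nonconstant affine functions are in general not admissible for local data, and the admissible $p$-harmonic functions may have critical sets about which little is known when $n\geq3$. We therefore avoid linearization altogether.

We keep the scheme of \cite{DKSU}, in which a local uniqueness statement is propagated by Runge approximation, but both of its parts are now nonlinear. For the first, we move the source of a $p$-harmonic function along many thin tubes. In each tube the problem is made axially symmetric, so that planar quasiconformal methods apply. Runge approximation for the $p$-Laplacian is also the subject of the recent preprint \cite{Runge}. We prove the version we need from scratch and claim no priority for this tool. For the second part, we place a homogeneous singular solution of high order at a point $y$ and average the $q$-th power of its gradient over rotations. This produces the kernels $|x-y|^{-m}$ for a sequence $m\to\infty$, from which we extract integrals over balls.

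\subsection{Organization of the article}
Section \ref{sec:notation} fixes the notation. Section \ref{sec:forward} defines the DN map and collects the facts we need about $p$-harmonic functions. The limit \eqref{eq:I} is computed in Section \ref{sec:asymptotics}, where we also prove Theorem \ref{thm:full}. Section \ref{sec:Runge} contains the Runge approximation, and Section \ref{sec:singular} deals with singular solutions and radial kernels. Theorems \ref{thm:density} and \ref{thm:main} are proved in Section \ref{sec:proof}.

\section{Notation}\label{sec:notation}

\begin{itemize}
\item A domain is a connected open set. We write $x=(x',x_n)\in\R^{n-1}\times\R$. The open ball with center $y$ and radius $r$ is $B_r(y)$, and $B_r=B_r(0)$.
\item We set $J(\xi)=|\xi|^{p-2}\xi$, $\Delta_pv=\Div J(\nabla v)$ and $p'=p/(p-1)$. A function is $p$-harmonic if it is a weak solution of $\Delta_pv=0$. All solutions are real valued.
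\item In the plane, $\nabla^\perp\psi=(\partial_2\psi,-\partial_1\psi)$.
\item If $D$ is a smooth bounded domain and $\cN\Subset D$ is open and convex, then
\[
\cS(\cN)=\{v\in W^{1,p}_0(D)\,;\,\Delta_pv\text{ has compact support in }\cN\}.
\]
\end{itemize}

\section{The double phase problem}\label{sec:forward}

\subsection{Well-posedness and the DN map}
Let $f$ be Lipschitz on $\overline\Omega$. On $f+W^{1,p}_0(\Omega)$ the functional \eqref{eq:functional} is coercive, lower semicontinuous by Fatou's lemma, and strictly convex where it is finite. Moreover $\mathcal F_a(f)<\infty$. Hence it has a unique minimizer $u_f$. By dominated convergence,
\begin{equation}\label{eq:weak}
\int_\Omega\big(J(\nabla u_f)+a|\nabla u_f|^{q-2}\nabla u_f\big)\cdot\nabla\varphi\,dx=0
\end{equation}
for all $\varphi\in W^{1,p}_0(\Omega)$ with $a|\nabla\varphi|^q\in L^1(\Omega)$. Conversely, by convexity, a solution of \eqref{eq:weak} with finite energy is the minimizer. For Lipschitz $g$ we define
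\[
\langle\Lambda_af,g\rangle=\int_\Omega\big(J(\nabla u_f)+a|\nabla u_f|^{q-2}\nabla u_f\big)\cdot\nabla g\,dx.
\]
The integral converges by H\"older's inequality, and by \eqref{eq:weak} it depends only on the boundary values of $f$ and $g$. For bounded $a$ these definitions agree with those of \cite{CZ}. The local map $\Lambda_a^\Gamma$ is the restriction of this pairing to $f,g\in C_c^\infty(\Gamma)$.

\subsection{Background on the \texorpdfstring{$p$}{p}-Laplace equation}
We use the comparison principle and Harnack's inequality \cite{Lq}, together with the following standard facts.
\begin{enumerate}[({P}1)]
\item\label{P1} One has $(J(\xi)-J(\eta))\cdot(\xi-\eta)\geq c(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2$. Hence, for each $\eps>0$,
\begin{equation}\label{eq:monotone}
|\xi-\eta|^p\leq\eps|\eta|^p+C_\eps(J(\xi)-J(\eta))\cdot(\xi-\eta).
\end{equation}
For bounded open $D$, the map $\Delta_p\colon W^{1,p}_0(D)\to W^{-1,p'}(D)$ is a homeomorphism.
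\item\label{P2} There is $\alpha_0=\alpha_0(n,p)\in(0,1)$ such that $\|v\|_{C^{1,\alpha_0}(\overline B_1)}\leq C\|v\|_{L^p(B_2)}$ for all $p$-harmonic $v$ in $B_2$, see \cite{DiB,Lq}.
\item\label{P3} Let $D$ be a smooth bounded domain and $0<\beta<1$. There is $\alpha=\alpha(n,p,\beta)\in(0,1)$ such that $\|v\|_{C^{1,\alpha}(\overline D)}\leq C\|v\|_{C^{1,\beta}(\partial D)}$ for all $p$-harmonic $v\in W^{1,p}(D)$. Also, $v\in C^1(\overline D)$ whenever $v\in W^{1,p}_0(D)$ and $\Delta_pv\in L^\infty(D)$. See \cite[Theorem 1]{Lie}; the estimate is linear by homogeneity.
\end{enumerate}

\begin{lemma}\label{lem:regularity}
Let $\Omega$ and $D$ be smooth bounded domains.
\begin{enumerate}[(i)]
\item\label{reg1} If $(f_k)$ is bounded in $C^{1,\beta}(\partial\Omega)$ and converges uniformly to $f$, then $v_{f_k}\to v_f$ in $C^1(\overline\Omega)$.
\item\label{reg2} Let $K\subset\cN\Subset D$, where $K$ is a compact convex body and $\cN$ is open. If $v\in W^{1,p}_0(D)$ is $p$-harmonic in $D\setminus K$, then
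\[
\|v\|_{C^{1,\alpha}(\overline D\setminus\cN)}\leq C\|v\|_{L^p(D\setminus K)},
\]
with $C$ independent of $v$ and $\alpha=\alpha(n,p)\in(0,\alpha_0]$.
\item\label{reg3} If $v_k$ and $v$ are as in \ref{reg2} and $\nabla v_k\to\nabla v$ in $L^p(D\setminus K)$, then $v_k\to v$ in $C^1(\overline D\setminus\cN)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \ref{reg1} follows from the comparison principle, \ref{P3} and the Arzel\`a--Ascoli theorem. For \ref{reg2} we may shrink $\cN$ so that it is smooth and convex. We then estimate $v$ on $\partial\cN$ by \ref{P2} and apply \ref{P3} in $D\setminus\overline\cN$. In \ref{reg3}, the Poincar\'e inequality in the Lipschitz domain $D\setminus K$ gives $v_k\to v$ in $L^p(D\setminus K)$. The claim follows from \ref{reg2} and compactness.
\end{proof}

\section{Asymptotic expansion of the DN map}\label{sec:asymptotics}

In \cite{CZ} the solutions are expanded in $C^{2,\gamma}(\overline\Omega)$, which is where the regularity of $a$ enters. We only need the pairing of $\Lambda_a(tf)$ with $f$ itself, and for this a comparison of energies is enough.

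\begin{proposition}\label{prop:asymptotics}
Assume \eqref{eq:assumptions}. Let $f$ be Lipschitz, suppose that $E=\int_\Omega a|\nabla v_f|^q\,dx$ is finite, and put
\[
d_f(t)=t^{1-p}\langle(\Lambda_a-\Lambda_0)(tf),f\rangle,\qquad t>0.
\]
Then the limit \eqref{eq:I} exists and $I(f)=E$. If $E=0$, then $d_f\equiv0$. If $E>0$, then $d_f(t)\to0$ in exactly one of the limits $t\to0^+$ and $t\to\infty$, and in that limit
\begin{equation}\label{eq:q}
q=p+\lim\frac{\log d_f(t)}{\log t}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\eps=t^{q-p}$, so that the limit in \eqref{eq:I} is $\eps\to0$. The function $w_\eps=u_{tf}/t$ minimizes $\mathcal F_{\eps a}$ in $f+W^{1,p}_0(\Omega)$. Set
\[
A_\eps=\int_\Omega(|\nabla w_\eps|^p-|\nabla v_f|^p)\,dx\geq0,\qquad E_\eps=\int_\Omega a|\nabla w_\eps|^q\,dx.
\]
Testing the two equations with $w_\eps-f$ and $v_f-f$ gives $d_f(t)=A_\eps+\eps E_\eps$. Since $v_f$ is a competitor for $w_\eps$,
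\begin{equation}\label{eq:energy}
e(\eps):=\frac1pA_\eps+\frac\eps qE_\eps\leq\frac\eps qE.
\end{equation}
In particular, $d_f\equiv0$ if $E=0$. In general $A_\eps\to0$ as $\eps\to0$, so $\nabla w_\eps\to\nabla v_f$ in $L^p(\Omega)$ by uniform convexity. Fatou's lemma, applied along a.e.\ convergent subsequences, gives $\liminf E_\eps\geq E$. Together with \eqref{eq:energy}, this yields $E_\eps\to E$ and $A_\eps=o(\eps)$. Thus $d_f(t)=\eps(E+o(1))$, which proves $I(f)=E$.

If $E>0$, the same expansion gives \eqref{eq:q} as $\eps\to0$. Finally, $e(\eps)=\min\mathcal F_{\eps a}-\min\mathcal F_0$ is nondecreasing in $\eps$ and positive for small $\eps$, and $d_f(t)\geq e(\eps)$. Hence $d_f(t)$ does not tend to zero as $\eps\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
The function $v_{\xi,s}$ is smooth and $p$-harmonic in $\R^n$, and
\[
|\nabla v_{\xi,s}(x)|^q=e^{q\xi\cdot x}\big(\mathsf w^2+(\mathsf w')^2\big)^{q/2}(\xi^\perp\cdot x+s).
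\]
Applying Proposition \ref{prop:asymptotics} and integrating over a period in $s$ gives \eqref{eq:Laplace}. The left hand side of \eqref{eq:Laplace} is the restriction of an entire function $\mathcal L(\xi)$. If $a$ is extended by zero, its Fourier transform is therefore
\[
\hat a(k)=\mathcal L(-ik/q)=\sum_{\beta\in\mathbb N_0^n}\frac{\partial^\beta\mathcal L(0)}{\beta!}\Big(\frac{-ik}{q}\Big)^\beta,
\]
and $a$ is obtained by Fourier inversion.
\end{proof}

\section{Runge approximation for the \texorpdfstring{$p$}{p}-Laplace equation}\label{sec:Runge}

The goal of this section is to move the source of a $p$-harmonic function along a cylinder, with an arbitrarily small change of the solution outside the cylinder.

\subsection{Approximation of Cauchy data in the plane}
We start with a planar lemma. It uses the fact that the complex gradient of a planar $p$-harmonic function satisfies a Beltrami equation, which goes back to Bojarski and Iwaniec \cite{BI}.

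\begin{lemma}\label{lem:planar}
Let $Q\subset\R^2$ be a smooth bounded convex domain that meets the line $\{x_2=H\}$, and let $\cN$ be an open neighborhood of $\overline Q$. Let $\omega\in C^\infty(\cN)$ be positive, let $u_0,\psi_0\in C^1(\cN)$ and let $\delta>0$. Then there are Lipschitz functions $\hat u,\hat\psi$ with compact support in $\cN$ such that
\begin{align*}
\omega J(\nabla(u_0+\hat u))&=\nabla^\perp(\psi_0+\hat\psi)&&\text{in }Q\cap\{x_2<H\},\\
|\nabla\hat u|+|\nabla\hat\psi|&\leq\delta&&\text{a.e.\ in }\{x_2<H\}\setminus Q.
\end{align*}
\end{lemma}

\begin{proof}
The set $\gamma=\partial Q\cap\{x_2\leq H\}$ is a smooth Jordan arc.

\medskip\noindent\textbf{Step 1: A Beltrami equation.}
For $\varrho,\vartheta\in W^{1,s}(Q)$, $s>2$, consider the vector field $\xi=e^\varrho(\cos\vartheta,\sin\vartheta)$. Put
\[
\partial_\parallel=\cos\vartheta\,\partial_1+\sin\vartheta\,\partial_2,\qquad\partial_\perp=-\sin\vartheta\,\partial_1+\cos\vartheta\,\partial_2.
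\]
By the chain rule,
\begin{align*}
\operatorname{curl}\xi&=e^\varrho(\partial_\parallel\vartheta-\partial_\perp\varrho),\\
\Div(\omega J(\xi))&=\omega e^{(p-1)\varrho}\big((p-1)\partial_\parallel\varrho+\partial_\perp\vartheta+\partial_\parallel\log\omega\big).
\end{align*}
Let $c=\sqrt{p-1}$ and $g=c\varrho-i\vartheta$. Both expressions vanish if and only if $(c\partial_\parallel+i\partial_\perp)g=-\partial_\parallel\log\omega$. In the variable $z=x_1+ix_2$, this reads
\begin{equation}\label{eq:Beltrami}
g_{\bar z}=\beta_\vartheta g_z+h_\vartheta,\qquad\beta_\vartheta=\frac{1-c}{1+c}e^{2i\vartheta},\quad h_\vartheta=-\frac{e^{i\vartheta}}{1+c}\partial_\parallel\log\omega.
\end{equation}
Since $Q$ is convex, a solution $g\in W^{1,s}(Q)$ of \eqref{eq:Beltrami} with $\vartheta=-\operatorname{Im}g$ gives functions $u,\psi\in C^1(\overline Q)$ with
\begin{equation}\label{eq:pair}
\nabla u=\xi,\qquad\omega J(\nabla u)=\nabla^\perp\psi.
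\end{equation}

\medskip\noindent\textbf{Step 2: These solutions $g$ are dense in $C(\gamma;\C)$.}
Fix $g_0\in C(\gamma;\C)$ and $\eps>0$. For an arbitrary $\vartheta\in C(\overline Q;\R)$, extend $\beta_\vartheta$ and $h_\vartheta$ by zero and set
\[
\Phi_\vartheta=z+\mathcal C(1-\beta_\vartheta\mathcal B)^{-1}\beta_\vartheta,\qquad\Psi_\vartheta=\mathcal C(1-\beta_\vartheta\mathcal B)^{-1}h_\vartheta,
\]
where $\mathcal C$ and $\mathcal B$ are the Cauchy and Beurling transforms. We use the following facts from \cite[Chapters 3--5]{AIM}, which apply because $|\beta_\vartheta|\leq|1-c|/(1+c)<1$. For some $s>2$ independent of $\vartheta$, the inverse exists on $L^s(\C)$ as a uniformly convergent Neumann series. The map $\mathcal C\colon L^s(Q)\to W^{1,s}(Q)$ is bounded. The principal solutions $\Phi_\vartheta$ are quasiconformal homeomorphisms of $\C$, and every sequence of them has a subsequence converging locally uniformly to a homeomorphism.

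It follows that $\vartheta\mapsto(\Phi_\vartheta,\Psi_\vartheta)$ is continuous from $C(\overline Q;\R)$ into a compact set $\mathcal K\subset C(\overline Q;\C)^2$, such that $\Phi$ is injective for each $(\Phi,\Psi)\in\mathcal K$. By Walsh's theorem \cite{Wa}, every continuous function on a Jordan arc is a uniform limit of holomorphic polynomials. We apply it on $\Phi(\gamma)$ and find, for each $(\Phi,\Psi)\in\mathcal K$, a polynomial $P$ with
\begin{equation}\label{eq:Walsh}
\max_\gamma|P\circ\Phi+\Psi-g_0|<\eps.
\end{equation}
This condition is open in $(\Phi,\Psi)$ and convex in $P$. A finite partition of unity on $\mathcal K$ therefore gives polynomials $P_{\Phi,\Psi}$ of bounded degree which depend continuously on $(\Phi,\Psi)$ and satisfy \eqref{eq:Walsh}.

The function $g_\vartheta=P_{\Phi_\vartheta,\Psi_\vartheta}\circ\Phi_\vartheta+\Psi_\vartheta$ lies in $W^{1,s}(Q)$ and solves the linear equation \eqref{eq:Beltrami} with the given $\vartheta$. The map $\vartheta\mapsto-\operatorname{Im}g_\vartheta$ of $C(\overline Q;\R)$ into itself is continuous and has relatively compact range. By Schauder's theorem it has a fixed point. The corresponding $g=g_\vartheta$ solves the nonlinear equation, and $|g-g_0|<\eps$ on $\gamma$.

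\medskip\noindent\textbf{Step 3: Gluing.}
Let $\tau$ be the unit tangent of $\gamma$ and $\nu=(\tau_2,-\tau_1)$, so that $\partial_\tau\psi=\nabla^\perp\psi\cdot\nu$. The map $(s,t)\mapsto(s,(s^2+t^2)^{(p-2)/2}t)$ is a homeomorphism of $\R^2$. Hence there is a continuous $\xi_0\colon\gamma\to\R^2$ with
\[
\xi_0\cdot\tau=\partial_\tau u_0,\qquad\omega J(\xi_0)\cdot\nu=\partial_\tau\psi_0.
\]
As $\gamma$ is an arc, $\xi_0$ is a uniform limit of nowhere vanishing continuous fields, and these have continuous logarithms. By Steps 1 and 2 there are solutions $(u,\psi)$ of \eqref{eq:pair} with $\nabla u$ arbitrarily close to $\xi_0$ on $\gamma$. After adding constants, $u-u_0$ and $\psi-\psi_0$ are then arbitrarily small in $C^1(\gamma)$.

Extend these two functions from $\gamma$ to functions with small Lipschitz norm and compact support in $\cN$. On $\{x_2\leq H\}$, define $(\hat u,\hat\psi)$ as $(u-u_0,\psi-\psi_0)$ in $\overline Q$ and as this extension outside $Q$. The two definitions agree on $\gamma$, so $\hat u$ and $\hat\psi$ are Lipschitz. Any Lipschitz extension to $\R^2$ with compact support in $\cN$ has the required properties.
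\end{proof}

\subsection{Moving sources along a cylinder}

\begin{proposition}\label{prop:Runge}
Let $D\subset\R^n$, $n\geq2$, be a smooth bounded domain. Suppose that, in some Cartesian coordinates,
\[
T=B\times(0,h)\Subset D,\qquad T'=B\times(h',h),
\]
where $B\subset\R^{n-1}$ is a ball and $0<h'<h$. Then for every $v\in\cS(T)$ there are $v_k\in\cS(T')$ such that $v_k\to v$ in $C^1(\overline D\setminus T)$.
\end{proposition}

\begin{proof}
By mollifying $\Delta_pv$ and using \ref{P1} and Lemma \ref{lem:regularity}\ref{reg3}, we may assume that $\mu=\Delta_pv$ belongs to $C_c^\infty(T)$. Then $v\in C^1(\overline D)$, and $\sigma=J(\nabla v)$ is continuous. Choose balls $B''\Subset B'\Subset B$ and numbers $0<3h_0<H<H'<h$ with $H>h'$, such that
\[
\supp\mu\subset B''\times(3h_0,H).
\]
Put $K=\overline{B'}\times[h_0,H']\subset T$ and $K'=\overline{B'}\times[H,H']\subset T'$. We construct approximate solutions whose gradient is uncontrolled on a set $\cW$, but whose error is located outside $\cW$.

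\begin{claim}\label{claim}
There is $C_0$ with the following property. For every $\delta>0$ there are a measurable set $\cW\subset K$ and a Lipschitz function $U$ on $\overline D$ such that $U=v$ outside $K$, $|\nabla U|\leq C_0$ a.e.\ outside $\cW$, and
\begin{equation}\label{eq:defect}
\Big|\int_DJ(\nabla U)\cdot\nabla\varphi\,dx\Big|\leq\delta\|\nabla\varphi\|_{L^p(D\setminus\cW)}\qquad\text{for all }\varphi\in W^{1,p}_0(D\setminus K').
\end{equation}
\end{claim}

\noindent\textbf{Step 1: The claim implies the proposition.}
Let $w\in U+W^{1,p}_0(D\setminus K')$ be $p$-harmonic in $D\setminus K'$. Then $w\in\cS(T')$. Put $X=\|\nabla(w-U)\|_{L^p(D\setminus\cW)}$. Taking $\varphi=w-U$ in \eqref{eq:defect}, we get
\[
\int_D(J(\nabla w)-J(\nabla U))\cdot\nabla(w-U)\,dx\leq\delta X.
\]
The integrand is nonnegative, so \eqref{eq:monotone} yields $X^p\leq\eps C_0^p|D|+C_\eps\delta X$ for every $\eps>0$. Hence $X\to0$ as $\delta\to0$. In particular $\nabla w\to\nabla v$ in $L^p(D\setminus K)$, and Lemma \ref{lem:regularity}\ref{reg3} applies.

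\medskip\noindent\textbf{Step 2: Proof of the claim for $n=2$.}
Let $m(x)=\int_0^{x_2}\mu(x_1,t)\,dt$ for $x\in T$. The field $\sigma-me_2$ is continuous and divergence free in $T$, so it equals $\nabla^\perp\psi_0$ for some $\psi_0\in C^1(T)$. Apply Lemma \ref{lem:planar} with $\omega=1$, $u_0=v$, $\cN=B'\times(h_0,H')$, a smooth convex $Q\Subset\cN$ containing $\overline{B''}\times[3h_0,H]$, and a tolerance $\delta_1\leq1$. Set
\[
U=v+\hat u,\qquad\Sigma=\sigma-m\mathbf 1_Ke_2+\nabla^\perp\hat\psi,\qquad\cW=Q\cup K'.
\]
Then $\Div\Sigma=0$ in $D\setminus K'$, and $\Sigma=J(\nabla U)$ in $\cW\setminus K'$. Outside $\cW$ we have $m\mathbf 1_K=0$, so $\Sigma-J(\nabla U)\to0$ there in $L^\infty$ as $\delta_1\to0$. This gives \eqref{eq:defect}.

\medskip\noindent\textbf{Step 3: Collapsing thin tubes for $n\geq3$.}
Let $0<\kappa<1/10$, let $\ell>0$ be small, and put $\eps=\kappa\ell$. In the rest of the proof, $C$ is independent of $\kappa$ and $\ell$, while $C_\kappa$ is independent of $\ell$.

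Take a grid of side $\ell$ in $\R^{n-1}$, and let $P_i$ be those cubes that meet $B''$. For small $\ell$ they lie in $B'$. Let $y_i$ be the center of $P_i$ and $r_i=|x'-y_i|$. Choose smooth functions $\zeta,\eta\colon\R\to[0,1]$ such that
\begin{gather*}
\zeta=1\text{ on }(-\infty,3\eps],\qquad\zeta=0\text{ on }[4\eps,\infty),\qquad|\zeta'|\leq2/\eps,\\
\supp\eta\subset(h_0,H'),\qquad\eta=1\text{ on }[2h_0,H],
\end{gather*}
with $\eta$ independent of $\kappa$ and $\ell$. Define
\[
\Theta(x)=\Big(x'-\eta(x_n)\sum_i\zeta(r_i)(x'-y_i),\,x_n\Big).
\]
This smooth map preserves each set $P_i\times\{t\}$ and satisfies $|\nabla\Theta|\leq C$. It is the identity outside
\[
Z=K\cap\bigcup_i\{r_i\leq4\eps\},\qquad\text{where }|Z|\leq C\kappa^{n-1}.
\]
Set
\[
\tilde\sigma=\adj(\nabla\Theta)\,(\sigma\circ\Theta),\qquad\tilde\mu=\det(\nabla\Theta)\,(\mu\circ\Theta).
\]
Both are bounded by $C$. The Piola identity, applied to mollifications of $\sigma$, gives $\Div\tilde\sigma=\tilde\mu$. In the tube $\{r_i<3\eps,\ 2h_0<x_n<H\}$ we have $\Theta(x)=(y_i,x_n)$, so $\nabla\Theta$ has rank $1<n-1$. Consequently,
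\begin{equation}\label{eq:collapsed}
v\circ\Theta=v(y_i,x_n),\quad\tilde\sigma=0,\quad\tilde\mu=0\qquad\text{in }\{r_i<3\eps,\ 2h_0<x_n<H\}.
\end{equation}

\medskip\noindent\textbf{Step 4: Carrying the source through the tubes.}
Let $g_i(t)=\int_{P_i}\tilde\mu(x',t)\,dx'$. This function is smooth, supported in $(3h_0,H)$, and bounded by $C\ell^{n-1}$. Let $\chi\colon\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,\eps]$ and $\chi=1$ on $[2\eps,\infty)$. In the $(r,t)$-plane, put
\[
\omega(r)=|\Sph^{n-2}|r^{n-2},\qquad u_{0,i}(r,t)=v(y_i,t),\qquad\psi_{0,i}(r,t)=\chi(r)\int_0^tg_i(s)\,ds.
\]
We apply Lemma \ref{lem:planar} with $\cN=(\eps/2,3\eps)\times(2h_0,H')$, a smooth convex $Q\Subset\cN$ containing $[\eps,2\eps]\times[3h_0,H]$, and the tolerance $\min(1,\omega(\eps/2))$. This gives $\hat u_i$ and $\hat\psi_i$. Let $\psi_i=\psi_{0,i}+\hat\psi_i$ and
\[
Y_i(x)=\frac{\partial_t\psi_i(r_i,x_n)\,\nabla r_i-\partial_r\psi_i(r_i,x_n)\,e_n}{\omega(r_i)}\quad\text{for }x_n<H,
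\]
with $Y_i=0$ for $x_n\geq H$. The field $Y_i$ vanishes near the axis $\{r_i=0\}$ and for $x_n\leq2h_0$. In cylindrical coordinates one sees that it is divergence free in $\{x_n<H\}$. We now set
\begin{gather*}
U=v\circ\Theta+\sum_i\hat u_i(r_i,x_n),\qquad\Sigma=\tilde\sigma+\sum_i\zeta(r_i)Y_i,\\
\cW=K'\cup\bigcup_i\{x\,;\,(r_i,x_n)\in Q\}.
\end{gather*}

By \eqref{eq:collapsed} and Lemma \ref{lem:planar}, we have $\Sigma=J(\nabla U)$ in $\cW\setminus K'$. The same holds outside $Z$, where $U=v$ and $\Sigma=\sigma$. In $Z\setminus\cW$ we have $\partial_r\psi_{0,i}=0$ and
\[
|\partial_t\psi_{0,i}|/\omega\leq C\ell^{n-1}\eps^{2-n}=C\kappa^{2-n}\ell.
\]
Thus, if $\ell\leq\kappa^{n-2}$, then $|\Sigma|+|\nabla U|\leq C$ a.e.\ outside $\cW$. For $\varphi\in C_c^\infty(D\setminus K')$ it follows that
\begin{equation}\label{eq:error1}
\Big|\int_D(J(\nabla U)-\Sigma)\cdot\nabla\varphi\,dx\Big|\leq C\kappa^{(n-1)/p'}\|\nabla\varphi\|_{L^p(D\setminus\cW)}.
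\end{equation}

It remains to estimate $\Div\Sigma$. In $D\setminus K'$,
\[
\Div\Sigma=\tilde\mu+\sum_i\frac{\zeta'(r_i)}{\omega(r_i)}g_i(x_n).
\]
This function is bounded by $C\kappa^{1-n}$. By \eqref{eq:collapsed}, it vanishes outside the sets $P_i^*\times(3h_0,H)$, where $P_i^*=P_i\setminus\{r_i<3\eps\}$. These sets do not meet $\cW$. Its integral over each slice $P_i^*\times\{t\}$ is
\[
g_i(t)+g_i(t)\int_0^\infty\zeta'(r)\,dr=0.
\]
Since $n-1\geq2$, the interior of $\ell^{-1}(P_i^*-y_i)$ is a Lipschitz domain that depends only on $\kappa$. The Poincar\'e inequality on the slices therefore gives
\begin{equation}\label{eq:error2}
\Big|\int_D\Sigma\cdot\nabla\varphi\,dx\Big|\leq C_\kappa\ell\|\nabla\varphi\|_{L^1(D\setminus\cW)}\leq C_\kappa\ell\|\nabla\varphi\|_{L^p(D\setminus\cW)}.
\end{equation}
We choose first $\kappa$ and then $\ell$ small. Then \eqref{eq:error1}, \eqref{eq:error2} and density imply \eqref{eq:defect}. This proves Claim \ref{claim} and the proposition.
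\end{proof}

\section{Singular solutions and radial kernels}\label{sec:singular}

\subsection{Homogeneous solutions of high order}
We need the following known result. For every smooth domain $A\Subset\Sph^{n-1}$ with nonempty boundary, there are $\lambda>0$ and $g\in C^1(\overline A)$, positive in $A$ and zero on $\partial A$, such that $|x|^{-\lambda}g(x/|x|)$ is $p$-harmonic in the cone over $A$. See Porretta and V\'eron \cite{PV}, and \cite{KV} for the plane; the construction of such separable solutions goes back to Krol' and Tolksdorf \cite{To}. The familiar device of odd reflection turns them into solutions in $\R^n\setminus\{0\}$.

\begin{lemma}\label{lem:singular}
There are $c>0$ and an unbounded set of numbers $\lambda\geq1$ for which there is a $p$-harmonic function $W_\lambda$ in $\R^n\setminus\{0\}$, positively homogeneous of degree $-\lambda$, with
\begin{equation}\label{eq:singular}
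|W_\lambda(x)|\leq|x|^{-\lambda},\qquad\int_{\Sph^{n-1}}|\nabla W_\lambda|^q\,dS\geq c\lambda^{1-n}.
\end{equation}
\end{lemma}

\begin{proof}
For an integer $k\geq2$, let $V=\{x\,;\,0<\arg(x_1+ix_2)<\pi/k\}$ and $A=V\cap\Sph^{n-1}$. Exhaust $A$ by an increasing sequence of smooth domains $A_j$, with $A_j=A$ if $n=2$. Let $w_j=|x|^{-\lambda_j}g_j$ be the corresponding solutions, extended by zero and normalized by $\|g_j\|_{L^p(\Sph^{n-1})}=1$. Harnack's inequality on a fixed ball shows that $(\lambda_j)$ is bounded.

Test the equation with $\phi(|x|)^pw_j$, where $\phi$ is a standard cutoff for the interval $|r-1|<1/(2+2\lambda_j)$. On this interval $r^{-\lambda_j}$ is comparable to $1$, so we obtain
\[
\|\nabla_{\Sph^{n-1}}g_j\|_{L^p}\leq C(n,p)(1+\lambda_j).
\]
On the other hand, the Poincar\'e inequality in the variable $\arg(x_1+ix_2)$ gives $1\leq(\pi/k)\|\nabla_{\Sph^{n-1}}g_j\|_{L^p}$. Passing to a subsequence, we have $\lambda_j\to\lambda\geq c(n,p)k-1$ and $g_j\to g$ in $L^p$, where $g\in W^{1,p}_0(A)$ has norm one in $L^p$. By \ref{P2}, the function $W=|x|^{-\lambda}g$ is $p$-harmonic in $V$.

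Let $\mathcal D$ be the dihedral group generated by the reflections in the two walls of $V$. Extend $W$ by $W(Rx)=\det(R)W(x)$ for $R\in\mathcal D$. Then $W\in W^{1,p}_{loc}(\R^n\setminus\{0\})$. For $\varphi\in C_c^\infty(\R^n\setminus\{0\})$, the function $\tilde\varphi=\sum_{R\in\mathcal D}\det(R)\,\varphi\circ R$ vanishes on $\partial V$, and hence
\[
\int_{\R^n}J(\nabla W)\cdot\nabla\varphi\,dx=\int_VJ(\nabla W)\cdot\nabla\tilde\varphi\,dx=0.
\]
So $W$ is $p$-harmonic in $\R^n\setminus\{0\}$.

Take $k$ so large that $\lambda\geq1$, and let $W_\lambda$ be the multiple of $W$ with $\max_{\Sph^{n-1}}|\nabla W_\lambda|=1$. Euler's identity gives $|W_\lambda|\leq\lambda^{-1}|x|^{-\lambda}$. We apply \ref{P2}, after rescaling, on the ball of radius $1/(2\lambda)$ about a point of $\Sph^{n-1}$ where $|\nabla W_\lambda|=1$. It shows that $|\nabla W_\lambda|\geq1/2$ on a spherical cap of radius $c(n,p)/\lambda$. This proves \eqref{eq:singular}.
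\end{proof}

\subsection{A support lemma}
Lemma \ref{lem:singular} gives no information on the spacing of the exponents. The next lemma is designed to work along any unbounded sequence. Its proof uses Ehrenpreis' iterated mollifiers, see \cite[Section 1.4]{Ho}. The last step is the argument from Helgason's support theorem \cite[Chapter I]{He}.

\begin{lemma}\label{lem:support}
Let $b$ be a finite signed Borel measure with compact support in $\R^n\setminus B_1$, and put
\[
F_m(y)=\int|x-y|^{-m}\,db(x),\qquad y\in B_1.
\]
Suppose there are $c,\rho>0$ such that $|F_m|\leq e^{-cm}$ in $B_\rho$ for an unbounded set of $m>0$. Then $b$ vanishes in $B_R$ for some $R>1$.
\end{lemma}

\begin{proof}
We may decrease $\rho$ without changing $c$. We assume $\rho<1/4$ and impose one more smallness condition below. Fix $0<\delta\leq4\rho$, let $m\to\infty$ in the given set, and put $N=\lfloor\delta m\rfloor$.

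\medskip\noindent\textbf{Step 1: Neighboring exponents.}
Let $k_N$ be the $N$-fold convolution of an even standard mollifier of radius $\rho/(2N)$. It is a probability density supported in $\overline B_{\rho/2}$, with second moment at most $\rho^2/(4N)$. Placing each Laplacian on a different factor, we get $\|\Delta^jk_N\|_{L^1}\leq(CN/\rho)^{2j}$ for $0\leq j\leq N$.

Since $\Delta F_m=m(m+2-n)F_{m+2}$, we have $\Delta^jF_m=\gamma_jF_{m+2j}$ with $\gamma_j\geq(m/2)^{2j}$ once $m\geq2n$. As $N\leq4\rho m$, it follows that
\begin{equation}\label{eq:block}
|k_N*F_{m+2j}(y)|=\gamma_j^{-1}|(\Delta^jk_N)*F_m(y)|\leq C_1^Ne^{-cm}
\end{equation}
for $|y|<\rho/2$ and $0\leq j\leq N$, where $C_1\geq1$ depends only on $n$.

\medskip\noindent\textbf{Step 2: Integrals over balls.}
For $0\leq t\leq1$, let
\[
P_m(t)=\frac1{Z_m}\int_0^ts^{m/2-1}(1-s)^N\,ds=\sum_{j=0}^Nc_jt^{m/2+j},
\]
where $Z_m$ is chosen so that $P_m(1)=1$. This is the distribution function of a beta distribution whose mean tends to $1/(1+2\delta)$ and whose variance tends to zero. Integrating only over $[1-2\rho,1-\rho]$, we find
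\[
Z_m\geq\rho^{N+1}(1-2\rho)^{m/2},\qquad\sum_j|c_j|\leq2^N/Z_m.
\]
Let $r_0=1-\rho$. For $|y|<\rho/2$, consider
\begin{align*}
M_m(y)&=\iint k_N(z)P_m\big(r_0^2|x-y+z|^{-2}\big)\,dz\,db(x)\\
&=\sum_{j=0}^Nc_jr_0^{m+2j}\,k_N*F_{m+2j}(y).
\end{align*}
The argument of $P_m$ lies in $[0,1]$, because $|x-y+z|\geq r_0$. By \eqref{eq:block},
\[
|M_m(y)|\leq\rho^{-1}\Big[(2C_1/\rho)^{4\rho}(1-2\rho)^{-1/2}\Big]^me^{-cm}.
\]
The bracket tends to $1$ as $\rho\to0$. We take $\rho$ so small that it is less than $e^{c}$. Then $M_m(y)\to0$.

Put $r=r_0\sqrt{1+2\delta}$. The inner integral in $M_m(y)$ lies between $0$ and $1$. It tends to $1$ if $|x-y|<r$ and to $0$ if $|x-y|>r$. By dominated convergence, $b(B_r(y))=0$ provided $|b|(\partial B_r(y))=0$. For $r\leq r_0$ the ball $B_r(y)$ misses $\supp b$. Varying $\delta$, we conclude that for each $|y|<\rho/2$,
\begin{equation}\label{eq:balls}
b(B_r(y))=0\quad\text{for a.e. }r<R:=(1-\rho)\sqrt{1+8\rho}.
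\end{equation}
Note that $R>1$.

\medskip\noindent\textbf{Step 3: Conclusion.}
Let $\mathcal T$ be the class of $\phi\in C^\infty(\R)$ that vanish on $[R^2,\infty)$. Differentiation maps $\mathcal T$ onto itself. By \eqref{eq:balls} and Fubini's theorem,
\begin{equation}\label{eq:radial}
\int\phi(|x-y|^2)\,db(x)=0\qquad\text{for all }\phi\in\mathcal T,\ |y|<\rho/2.
\end{equation}
Differentiating in $y_i$ gives $\int(x_i-y_i)\phi'(|x-y|^2)\,db(x)=0$. Hence the measure $x_ib$ also satisfies \eqref{eq:radial}. By induction, $\phi(|x|^2)b$ annihilates all polynomials, so it is zero for each $\phi\in\mathcal T$. Thus $b=0$ in $B_R$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:density}}\label{sec:proof}

\subsection{The density theorem}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Let $b$ be a finite signed Borel measure on $\overline\Omega$ such that
\begin{equation}\label{eq:annihilate}
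\int|\nabla v|^q\,db=0
\end{equation}
for all $v=v_f$ with $f\in C_c^\infty(\Gamma)$. By the Hahn--Banach and Riesz representation theorems, it suffices to show that $S=\supp b$ does not meet $\Omega$.

\medskip\noindent\textbf{Step 1: Sources outside $\Omega$.}
By pushing a small piece of $\Gamma$ outwards, we obtain a smooth bounded domain $D\supset\Omega$, a ball $O\Subset D\setminus\overline\Omega$ and a compact set $\Gamma_0\subset\Gamma$ with $\partial\Omega\setminus\Gamma_0\subset\partial D$. Let $v\in\cS(O)$. Then $v$ is $p$-harmonic in $\Omega$. Its trace on $\partial\Omega$ is supported in $\Gamma_0$, and it is of class $C^{1,\alpha}$ by Lemma \ref{lem:regularity}\ref{reg2}. Mollifying the trace and using Lemma \ref{lem:regularity}\ref{reg1}, we see that $v$ satisfies \eqref{eq:annihilate}.

\medskip\noindent\textbf{Step 2: Moving the sources.}
Let $G$ be the component of $D\setminus S$ that contains $O$. Call $y\in G$ \emph{good} if it has an open convex neighborhood $\cN\Subset G$ such that \eqref{eq:annihilate} holds for all $v\in\cS(\cN)$. By Step 1, the points of $O$ are good.

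Suppose that $y'$ is good, with neighborhood $\cN$, and that the segment $[y,y']$ lies in $G$. Choose a thin cylinder $T\Subset G$ around this segment, with an end piece $T'\subset\cN$ as in Proposition \ref{prop:Runge}. Since $S\subset\overline D\setminus T$, that proposition extends \eqref{eq:annihilate} from $\cS(T')$ to $\cS(T)$. Hence $y$ is good. Any two points of $G$ are joined by a polygonal path in $G$, so all points of $G$ are good.

\medskip\noindent\textbf{Step 3: Inserting the singular solutions.}
Assume for a contradiction that $G\neq D$. As $D$ is connected, there is a point in $\partial G\cap D$, and it belongs to $S$. A point $y_0\in G$ close enough to it satisfies $B_{5d}(y_0)\subset D$, where $d=\dist(y_0,S)>0$. After a translation and a dilation, we have
\[
0\in G,\qquad\dist(0,S)=1,\qquad B_5\subset D.
\]
Let $\alpha$ be the exponent in Lemma \ref{lem:regularity}\ref{reg2} and put $\theta=\alpha/(1+\alpha)$. Fix $0<\rho<1/4$ so small that $\overline B_{2\rho}$ lies in the neighborhood attached to the good point $0$, and that
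\begin{equation}\label{eq:rho}
e^{-c_0}:=4^{-\theta}(1-2\rho)^{-q}<1.
\end{equation}

Let $W_\lambda$ be as in Lemma \ref{lem:singular}. For $y\in B_\rho$ and a rotation $R\in SO(n)$, put
\[
W(x)=W_\lambda(R(x-y)).
\]
Let $v$ be the $p$-harmonic function in $D\setminus\overline B_{2\rho}$ that equals $W$ on $\partial B_{2\rho}$ and vanishes on $\partial D$. Extend it to an element of $W^{1,p}_0(D)$. Then $\supp\Delta_pv\subset\overline B_{2\rho}$, so $v$ satisfies \eqref{eq:annihilate}. The constants $C$ below are independent of $\lambda$, $y$ and $R$.

Since $|W|\leq4^{-\lambda}$ on $\partial D$, the comparison principle gives
\[
|v-W|\leq4^{-\lambda}\quad\text{in }D\setminus B_{2\rho}.
\]
Let $L=(1-2\rho)^{-\lambda}$. Outside $B_{1-\rho}$ we have $|W|\leq L$ and $|v|\leq2L$. Hence \ref{P2} and Lemma \ref{lem:regularity}\ref{reg2} yield
\[
\|v\|_{C^{1,\alpha}(\overline D\setminus B_1)}+\|W\|_{C^{1,\alpha}(\overline D\setminus B_1)}\leq CL.
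\]
Interpolating between $C^0$ and $C^{1,\alpha}$, we obtain $|\nabla v-\nabla W|\leq C4^{-\theta\lambda}L$ on $\overline D\setminus B_1$, and this set contains $S$. By \eqref{eq:annihilate} and \eqref{eq:rho},
\begin{equation}\label{eq:small}
\Big|\int|\nabla W|^q\,db\Big|=\Big|\int(|\nabla W|^q-|\nabla v|^q)\,db\Big|\leq C4^{-\theta\lambda}L^q=Ce^{-c_0\lambda}.
\end{equation}

\medskip\noindent\textbf{Step 4: Averaging over rotations.}
Let $m=q(\lambda+1)$ and let $dR$ be the normalized Haar measure. By homogeneity,
\[
\int_{SO(n)}|\nabla W_\lambda(R(x-y))|^q\,dR=\frac{|x-y|^{-m}}{|\Sph^{n-1}|}\int_{\Sph^{n-1}}|\nabla W_\lambda|^q\,dS.
\]
Averaging \eqref{eq:small} and using \eqref{eq:singular}, we obtain for all large admissible $\lambda$
\[
\Big|\int|x-y|^{-m}\,db(x)\Big|\leq C\lambda^{n-1}e^{-c_0\lambda}\leq e^{-c_0m/(2q)},\qquad y\in B_\rho.
\]
By Lemma \ref{lem:support}, the measure $b$ vanishes in a ball of radius larger than $1$ about the origin. This contradicts $\dist(0,S)=1$. Hence $G=D$, and in particular $S\cap\Omega=\emptyset$.
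\end{proof}

\subsection{Reconstruction of \texorpdfstring{$q$ and $a$}{q and a}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a sequence $(f_j)$ that is dense in $C_c^\infty(\Gamma)$ for the norm of $C^2(\partial\Omega)$. By \ref{P3} the gradients $\nabla v_{f_j}$ are bounded, so Proposition \ref{prop:asymptotics} applies to every $f_j$. By Theorem \ref{thm:density} and Lemma \ref{lem:regularity}\ref{reg1}, the closed span of the functions $|\nabla v_{f_j}|^q$ in $C(\overline\Omega)$ contains $C_c(\Omega)$.

The functions $d_{f_j}$ of Proposition \ref{prop:asymptotics} are computed from $\Lambda_a^\Gamma$ without knowledge of $q$. If they all vanish identically, then $\int_\Omega a|\nabla v_{f_j}|^q\,dx=0$ for all $j$, and so $a=0$ a.e. Otherwise, we choose $j$ with $d_{f_j}\not\equiv0$ and obtain $q$ from \eqref{eq:q}.

Once $q$ is known, so are the numbers $I(f_j)$. Given $\phi\in C_c(\Omega)$, choose $c_{k1},\dots,c_{kk}$ to minimize
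\[
\epsilon_k=\Big\|\phi-\sum_{j=1}^kc_{kj}|\nabla v_{f_j}|^q\Big\|_{C(\overline\Omega)}.
\]
This choice does not involve $a$, and $\epsilon_k\to0$. Proposition \ref{prop:asymptotics} gives
\[
\Big|\int_\Omega a\phi\,dx-\sum_{j=1}^kc_{kj}I(f_j)\Big|\leq\epsilon_k\|a\|_{L^1(\Omega)},
\]
which proves \eqref{eq:reconstruction}. Letting $\phi$ run through standard mollifiers centered at $x$, we recover $a(x)$ at every Lebesgue point $x$ of $a$.
\end{proof}

\begin{remark}
If the sign of $q-p$ is known, then $p$ need not be given. Indeed, for nonconstant $f\in C_c^\infty(\Gamma)$, Proposition \ref{prop:asymptotics} shows that $\langle\Lambda_a(tf),f\rangle\sim t^{p-1}\int_\Omega|\nabla v_f|^p\,dx$ in the limit used in \eqref{eq:I}. Some information of this kind is necessary, because for $a\equiv1$ the equation is symmetric in $p$ and $q$.
\end{remark}

\begin{thebibliography}{DKSU09}

\bibitem[AIM09]{AIM} K. Astala, T. Iwaniec and G. Martin. \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}. Princeton University Press, 2009.

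\bibitem[BI87]{BI} B. Bojarski and T. Iwaniec. $p$-harmonic equation and quasiregular mappings. \emph{Banach Center Publ.} 19 (1987), 25--38.

\bibitem[BLU26]{BLU} L. Busch, T. Liimatainen and G. Uhlmann. Density of products of solutions and the linearized Calder\'on problem in an analytic background. arXiv:2610.19288.

\bibitem[CF24]{CF} C. I. C\^arstea and A. Feizmohammadi. Two uniqueness results in the inverse boundary value problem for the weighted $p$-Laplace equation. arXiv:2405.04123.

\bibitem[CK20]{CK} C. I. C\^arstea and M. Kar. Recovery of coefficients for a weighted $p$-Laplacian perturbed by a linear second order term. \emph{Inverse Problems} 37; arXiv:2001.01436.

\bibitem[CZ25]{CZ} C. I. C\^arstea and P. Zimmermann. Reconstruction of coefficients in the double phase problem. arXiv:2504.01691.

\bibitem[DiB83]{DiB} E. DiBenedetto. $C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations. \emph{Nonlinear Anal.} 7 (1983), 827--850.

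\bibitem[DKSU09]{DKSU} D. Dos Santos Ferreira, C. E. Kenig, J. Sj\"ostrand and G. Uhlmann. On the linearized local Calder\'on problem. \emph{Math. Res. Lett.} 16 (2009), 955--970.

\bibitem[Hel99]{He} S. Helgason. \emph{The Radon Transform}. Second edition, Birkh\"auser, 1999.

\bibitem[H\"or90]{Ho} L. H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I}. Second edition, Springer, 1990.

\bibitem[KKU20]{KKU} Y. Kian, K. Krupchyk and G. Uhlmann. Partial data inverse problems for quasilinear conductivity equations. arXiv:2010.11409.

\bibitem[KU20]{KU} K. Krupchyk and G. Uhlmann. Partial data inverse problems for semilinear elliptic equations with gradient nonlinearities. \emph{Math. Res. Lett.} 27 (2020), 1801--1824.

\bibitem[KV86]{KV} S. Kichenassamy and L. V\'eron. Singular solutions of the $p$-Laplace equation. \emph{Math. Ann.} 275 (1986), 599--615.

\bibitem[Lie88]{Lie} G. M. Lieberman. Boundary regularity for solutions of degenerate elliptic equations. \emph{Nonlinear Anal.} 12 (1988), 1203--1219.

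\bibitem[Lin26]{Lin} Y.-H. Lin. The anisotropic Calder\'on problem for quasilinear elliptic equations with local data. arXiv:2612.50962.

\bibitem[Lq19]{Lq} P. Lindqvist. \emph{Notes on the Stationary $p$-Laplace Equation}. Springer, 2019.

\bibitem[Ope26]{OAI} OpenAI. Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch. Preprint, 2026, \url{https://github.com/openai/math}.

\bibitem[Pre26a]{Surf} The inverse boundary value problem for the $p$-Laplacian on bordered surfaces of arbitrary genus. Preprint, arXiv:2612.26874.

\bibitem[Pre26b]{Runge} Runge approximation for the $p$-Laplace equation. Preprint, arXiv:2612.35857.

\bibitem[PV09]{PV} A. Porretta and L. V\'eron. Separable $p$-harmonic functions in a cone and related quasilinear equations on manifolds. \emph{J. Eur. Math. Soc.} 11 (2009), 1285--1305.

\bibitem[QXZZ26]{QXZZ} D. Qiu, X. Xu, Y. Zhao and T. Zhou. On an inverse boundary value problem for the weighted $p$-Laplace equation. arXiv:2612.07881.

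\bibitem[SZ12]{SZ} M. Salo and X. Zhong. An inverse problem for the $p$-Laplacian: boundary determination. \emph{SIAM J. Math. Anal.} 44 (2012), 2474--2495.

\bibitem[Tol83]{To} P. Tolksdorf. On the Dirichlet problem for quasilinear equations in domains with conical boundary points. \emph{Comm. Partial Differential Equations} 8 (1983), 773--817.

\bibitem[Wal27]{Wa} J. L. Walsh. \"Uber die Entwicklung einer Funktion einer komplexen Ver\"anderlichen nach Polynomen. \emph{Math. Ann.} 96 (1927), 437--450.

\bibitem[Wol07]{Wo} T. H. Wolff. Gap series constructions for the $p$-Laplacian. \emph{J. Anal. Math.} 102 (2007), 371--394.

\end{thebibliography}

\end{document}
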